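# Upper bounds on the superfluid gap of the Unitary Fermi Gas from an exact gap inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature gap of the Unitary Fermi Gas without truncating the many-body problem. We derive an exact inequality, similar in form to the BCS gap equation, which limits the energy needed to remove one fermion in terms of the energy per particle. It holds on every finite lattice and for every attraction, survives the continuum limit, and is saturated by a single molecule. At unitarity it gives $\Delta/\mu\le 3.8$ for the fermionic excitation gap. The same tools give $\Delta_0/\mu\le 3.31$ for the order parameter. The bounds carry no systematic error and use no numerical or experimental input. They are one-sided, and they lie about a factor of three above the best estimates of the gap. We obtain no bound on the critical temperature.

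## I. Introduction

The Unitary Fermi Gas has no scale besides its chemical potential $\mu$, so its zero-temperature gap is a universal multiple of $\mu$. It also has no small parameter, which makes the error of any calculation of this number hard to assess.

Boettcher, Pawlowski, and Wetterich [1] computed $T_{\rm c}/\mu=0.38(2)$ and $\Delta/\mu=1.04(15)$ with the Functional Renormalization Group (FRG). Their errors were estimated by varying the truncation and the regulator. The critical temperature was stable under these changes. The gap moved between $1.18$ and $0.89$ and did not converge.

The purpose of this work is to obtain a statement about the gap that does not depend on any truncation. The calculation of Ref. [1] identifies two quantities which differ in the exact theory: the gap $\Delta$ in the fermionic spectrum, and the frequency-independent part $\Delta_0$ of the anomalous self-energy. We bound both, as summarized in Table I. The bound on $\Delta$ is the main result.

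| | $\Delta/\mu$ | $\Delta_0/\mu$ | Status |
|---|---|---|---|
| Mean field | 1.16 | 1.16 | approximation |
| FRG [1] | 1.04(15) | 1.04(15) | truncation, estimated error |
| This work | $\le 3.8$ | $\le 3.31$ | proved |

*Table I. Excitation gap and order parameter at $T=0$. The order of limits is given in Eq. (17).*

The gap has been estimated by quantum Monte Carlo [2, 3], the self-consistent T-matrix [4], further FRG schemes [5–7], and sum rules combined with maximum entropy reconstruction [8]. It has also been measured [9].

Exact statements are scarce. Cohen [10] bounded a generalized gap, the cost per particle of adding a macroscopic number of unpaired fermions. These fermions may phase separate, so his result does not bound the cost of a single one. Certified upper bounds on gaps of lattice spin models have been obtained by semidefinite programming [11]. We know of no earlier bound on $\Delta/\mu$ for the Unitary Fermi Gas that is free of approximations and of external input.

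The closest work in method is Goto's proof that the zero-range Fermi gas is stable [12], which builds on Lieb's spin-reflection positivity [13]. We use Goto's comparison argument, extended to an interaction with a form factor. The new step is to choose the form factor so that it measures the energy of hole excitations.

This paper is organized as follows. Sec. II introduces the model and the two ingredients of the argument. In Sec. III we derive the gap inequality, and in Sec. IV we evaluate it. Sec. V contains our conclusions. Positivity, the pair bound, the continuum limit, and the final integral are treated in Apps. A–D.

## II. Removal energies and pair correlations

### A. Regularization scheme

We set $\hbar=2M=1$, with $M$ the atomic mass. The fermions live on a periodic cubic lattice with spacing $\ell$, volume $L^3$, and $N_s=(L/\ell)^3$ sites. The Hamiltonian is

$$
H=\sum_{k\sigma}\varepsilon_k\,c^\dagger_{k\sigma}c_{k\sigma}-V,\qquad V=U\sum_x p_x^\dagger p_x,\qquad p_x=c_{x\downarrow}c_{x\uparrow}, \tag{1}
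$$

with $\varepsilon_k=2\ell^{-2}\sum_i(1-\cos k_i\ell)$ and $U=g/\ell^3>0$. The scattering length $a$ is fixed by

$$
\frac1g=\int_{\rm BZ}\frac{{\rm d}^3k}{(2\pi)^3}\frac1{2\varepsilon_k}-\frac1{8\pi a}. \tag{2}
$$

Let $E(N_\uparrow,N_\downarrow)$ be the ground state energy at given particle numbers. For $N\ge1$ we define the energy per particle and the removal energy,

$$
e=\frac{E(N,N)}{2N},\qquad R=E(N-1,N)-E(N,N). \tag{3}
$$

Expectation values refer to the ground state $\Psi$ of the sector $(N,N)$ constructed in App. A. We write $n_{k\sigma}=\langle c^\dagger_{k\sigma}c_{k\sigma}\rangle$. By the definition of $e$,

$$
\langle V\rangle=\sum_{k\sigma}(\varepsilon_k-e)\,n_{k\sigma}. \tag{4}
$$

At given $\mu$, the operator $H-\mu\hat N$ has a ground state in a balanced sector $(N,N)$, see App. A. The excitation gap $\Delta$ is the energy of the lowest state with odd particle number above this ground state. The sector $(N-1,N)$ is odd, so

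$$
\Delta\le\mu+R. \tag{5}
$$

The order parameter is defined through the long-range order of $Up_x$,

$$
\Delta_0^2=\frac{U^2}{N_s^2}\sum_{x,y}\langle p_x^\dagger p_y\rangle . \tag{6}
$$

### B. General strategy

The state $c_{k\sigma}\Psi$ has energy at least $E(N,N)+R$. Let $\bar\sigma$ be the opposite spin and $\hat n_{x\sigma}=c^\dagger_{x\sigma}c_{x\sigma}$. Then

$$
[H,c_{k\sigma}]=-\varepsilon_kc_{k\sigma}+U\eta_{k\sigma},\qquad \eta_{k\sigma}=N_s^{-1/2}\sum_xe^{-{\rm i}kx}\,\hat n_{x\bar\sigma}c_{x\sigma}.
$$

Inserting this into $\langle c_{k\sigma}^\dagger(H-E(N,N))c_{k\sigma}\rangle\ge R\,n_{k\sigma}$ shows that $y_{k\sigma}=U\langle c^\dagger_{k\sigma}\eta_{k\sigma}\rangle$ is real and satisfies

$$
y_{k\sigma}\ge(\varepsilon_k+R)\,n_{k\sigma}. \tag{7}
$$

Summing Eq. (7) over all momenta gives $2NR\le\langle V\rangle-E(N,N)$, a form of Koltun's sum rule [14]. This is useless in the continuum limit, where $\langle V\rangle$ diverges like $1/\ell$.

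We therefore sum with a weight $\omega_k$ that vanishes at large momenta. The weighted sum of the $y_{k\sigma}$ is the first-order change of $\langle V\rangle$ when the interaction acquires the form factor $1+\omega_k$. We compare it with an upper bound on the deformed interaction which has exactly the same ultraviolet divergence.

### C. Pair bound

Let $u_k>0$ and $A_k>0$ be real and even in $k$. Define

$$
f_{x\sigma}=N_s^{-1/2}\sum_ku_ke^{{\rm i}kx}c_{k\sigma},\qquad q_x=f_{x\downarrow}f_{x\uparrow}.
$$

In every sector $(N,N)$ we have the operator inequality

$$
\sum_xq_x^\dagger q_x\le\kappa\sum_{k\sigma}A_k\,c^\dagger_{k\sigma}c_{k\sigma},\qquad \kappa=\frac1{N_s}\sum_k\frac{u_k^4}{2A_k}. \tag{8}
$$

The constant $\kappa$ is that of the two-body problem and does not depend on $N$. For $u_k=1$ and $A_k=\varepsilon_k+{\rm const}$, Eq. (8) is Proposition 2.1 of Ref. [12]. We prove the general form in App. B.

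## III. Gap inequality

### A. Derivation

Let $\omega_k\ge0$ be even in $k$, and set $u_k=1+\omega_k$. Then $f_{x\sigma}=c_{x\sigma}+d_{x\sigma}$, where $d_{x\sigma}$ is built from $\omega_k$ as $f_{x\sigma}$ is from $u_k$. Accordingly,

$$
q_x=p_x+r_x,\qquad r_x=c_{x\downarrow}d_{x\uparrow}+d_{x\downarrow}c_{x\uparrow}+d_{x\downarrow}d_{x\uparrow}.
$$

Dropping $r_x^\dagger r_x\ge0$ gives

$$
\langle q_x^\dagger q_x\rangle\ge\langle p_x^\dagger p_x\rangle+2\,{\rm Re}\,\langle p_x^\dagger r_x\rangle .
$$

The cross term is

$$
p_x^\dagger r_x=\sum_\sigma c^\dagger_{x\sigma}\hat n_{x\bar\sigma}d_{x\sigma}+(c^\dagger_{x\uparrow}d_{x\uparrow})(c^\dagger_{x\downarrow}d_{x\downarrow}). \tag{9}
$$

Multiplied by $U$ and summed over $x$, the first term has expectation value $\sum_{k\sigma}\omega_ky_{k\sigma}$. The second term is a product of the same real operator for both spins. Its expectation value is nonnegative by Eq. (A3). Hence

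$$
U\sum_x\langle q_x^\dagger q_x\rangle\ge\langle V\rangle+2\sum_{k\sigma}\omega_ky_{k\sigma}. \tag{10}
$$

Now take any numbers $e'\ge e$ and $R'\le R$. Eqs. (4), (7), and (10) give

$$
U\sum_x\langle q_x^\dagger q_x\rangle\ge\sum_{k\sigma}A_kn_{k\sigma},\qquad A_k=\varepsilon_k-e'+2\omega_k(\varepsilon_k+R'). \tag{11}
$$

Suppose that all $A_k$ are positive. The right-hand side of Eq. (11) is then positive, and by Eq. (8) the left-hand side is at most $U\kappa$ times the same quantity. The unknown momentum distribution drops out, and we are left with $U\kappa\ge1$, or

$$
\frac1g\le\frac1{2L^3}\sum_k\frac{(1+\omega_k)^4}{\varepsilon_k-e'+2\omega_k(\varepsilon_k+R')}. \tag{12}
$$

Assume $R'>0$ and $R'+e'>0$. Each term is then minimized by

$$
\omega_k=\max\Bigl\{0,\ \frac{R'+2e'-\varepsilon_k}{3(\varepsilon_k+R')}\Bigr\}.
$$

This choice is admissible. Where $\omega_k>0$ we have $A_k=(\varepsilon_k+2R'+e')/3>0$, and elsewhere $A_k=\varepsilon_k-e'\ge R'+e'>0$.

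We arrive at the **gap inequality**. For every finite lattice, every $U>0$, every $N\ge1$, and all $e'\ge e$, $R'\le R$ with $R'>0$ and $R'+e'>0$,

$$
\frac1g\le\frac1{2L^3}\sum_k\Phi(\varepsilon_k), \tag{13}
$$

where

$$
\Phi(\varepsilon)=\begin{cases}\dfrac{16}{27}\,\dfrac{(\varepsilon+2R'+e')^3}{(\varepsilon+R')^4}, & \varepsilon<R'+2e',\\[3mm] \dfrac1{\varepsilon-e'}, & \varepsilon\ge R'+2e'.\end{cases} \tag{14}
$$

### B. Physical content

The BCS gap equation has the form of Eq. (13), with an equality sign and with $\Phi$ replaced by the inverse quasiparticle energy. As in BCS theory, a larger gap reduces the right-hand side. If the gap is too large, the inequality fails.

A large removal energy confines each pair to a size of order $R^{-1/2}$. At resonance the attraction cannot fully compensate the kinetic energy of this confinement. A gas with large $R$ must therefore have a large energy per particle, and Eq. (13) makes this precise at arbitrary density.

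### C. Universality

At large momenta $\Phi(\varepsilon_k)\simeq1/\varepsilon_k$, so the divergence in Eq. (13) cancels the one in Eq. (2). We show in App. C that, for fixed $e'$ and $R'$,

$$
\lim_{\ell\to0}\lim_{L\to\infty}\Bigl[\frac1{2L^3}\sum_k\Phi(\varepsilon_k)-\frac1g\Bigr]=\frac1{4\pi^2}\Bigl[\frac{\pi}{2a}+\int_0^\infty{\rm d}k\,\bigl(k^2\Phi(k^2)-1\bigr)\Bigr]. \tag{15}
$$

If the right-hand side is negative, Eq. (13) is violated for all small $\ell$ and large $L$. The conditions $e\le e'$ and $R\ge R'$ are then incompatible.

To express the result in units of $\mu$, we need the relation $e=3\mu/5$ of the scale invariant gas. We do not have to assume it. App. C shows that, for $a^{-1}=0$ and $\mu>0$, there is a sequence $\ell_i\to0$ with

$$
\limsup_{i\to\infty}\ \lim_{L\to\infty}e\le\tfrac35\mu. \tag{16}
$$

## IV. Results

### A. Recovering the two-body limit

For $a>0$, a single molecule has $e=-1/a^2$ and $R=2/a^2$. With these values $\Phi(k^2)=1/(k^2+a^{-2})$. The integral in Eq. (15) equals $-\pi/2a$, so the inequality is saturated.

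Any larger $R'$ strictly lowers $\Phi$ for $k^2<R'+2e'$ and makes Eq. (15) negative. The gap inequality thus returns the exact binding energy as its upper bound on $R$.

### B. Excitation gap

For $a^{-1}=0$ and $e'>0$, the integral in Eq. (15) equals $\sqrt{R'}\,j(e'/R')$. The continuous function $j$ is computed in closed form in App. D, where we verify that $j(3/14)<0$.

Set $R'=14\mu/5$. Since $(3/5)/(14/5)=3/14$, we can choose $e'$ slightly above $3\mu/5$ such that $j(e'/R')$ is still negative. By Eq. (16), $e\le e'$ holds for large $i$ and $L$. Hence $R\ge R'$ is impossible, and Eq. (5) gives $\Delta<\mu+14\mu/5$. This proves

$$
\liminf_{\ell\to0}\ \limsup_{L\to\infty}\ \frac{\Delta}{\mu}\le3.8. \tag{17}
$$

In particular, if $\Delta/\mu$ has a continuum limit, as is assumed whenever a universal value is quoted, that limit is at most $3.8$.

The argument also applies at fixed density. For every $e'>0$ above the upper limit of $e$, it gives $R<\frac{14}{3}e'$ for all small $\ell$ and large $L$. Since $e\ge0$ in the limit [12], the odd-even staggering used in Monte Carlo work obeys, in the sense of upper limits,

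$$
E(N-1,N)-\tfrac12\bigl[E(N,N)+E(N-1,N-1)\bigr]\le\mu_N+\tfrac{14}{3}\,e, \tag{18}
$$

where $\mu_N=[E(N,N)-E(N-1,N-1)]/2$.

### C. Order parameter

The Cauchy–Schwarz inequality applied to Eq. (6) gives $\Delta_0^2\le g\langle V\rangle/L^3$. The right-hand side is proportional to Tan's contact [15].

Take $e'>0$ with $e'\ge e$, and apply Eq. (8) with $u_k=1$ and $A_k=\max\{\varepsilon_k-e',\,3e'\}$. Using Eq. (4) and $n_{k\sigma}\le1$ we find

$$
\langle V\rangle\le U\kappa\Bigl[\langle V\rangle+2\sum_k(4e'-\varepsilon_k)_+\Bigr].
$$

Whenever $U\kappa<1$, this implies

$$
\Delta_0^2\,\Bigl[\frac1g-\frac1{2L^3}\sum_k\frac1{A_k}\Bigr]\le\frac2{L^3}\sum_k(4e'-\varepsilon_k)_+ . \tag{19}
$$

At unitarity, by App. C, the bracket tends to $\frac{\sqrt{e'}}{4\pi^2}\bigl(\frac{10}9-\frac12\ln3\bigr)$. This is positive, so $U\kappa<1$ for small $\ell$ and large $L$. The right-hand side tends to $\frac{64}{15\pi^2}e'^{5/2}$. In the limit we therefore have

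$$
\Delta_0^2\le\frac{256/15}{10/9-\frac12\ln3}\,e'^2<30.4\,e'^2 .
$$

Letting $e'$ decrease to $3\mu/5$ gives $\Delta_0/\mu\le3.31$, with the limits taken as in Eq. (17).

### D. Error estimates

All steps above are inequalities, so the only uncertainty is how far the true values lie below the bounds. There are three sources of slack in Eq. (17):

- The hole state $c_{k\sigma}\Psi$ is not an eigenstate.
- We discarded the positive second term of Eq. (9).
- The pair bound (8) ignores Pauli blocking, so the entire energy per particle is allowed to pay for the confinement of pairs.

All three vanish for a single molecule. We expect the last one to dominate at unitarity, where much of the energy is due to the Fermi sea.

## V. Conclusions and outlook

We have derived an exact gap inequality for attractive two-component fermions and used it to bound the excitation gap of the Unitary Fermi Gas by $3.8\,\mu$. The proof needs neither a truncation nor the assumption of superfluid order. Eq. (13) holds at finite particle number and lattice spacing, so it can also be applied directly to the energies from a lattice calculation.

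| Reference | $\Delta/\mu$ |
|---|---|
| Carlson, Reddy (Monte Carlo [2]) | 1.2 |
| Haussmann *et al.* (T-matrix [4]) | 1.3 |
| Bartosch *et al.* (FRG [5]) | 1.9 |
| Floerchinger *et al.* (FRG [6]) | 0.90 |
| Boettcher *et al.* (FRG [1]) | 1.04(15) |
| Experiment [9, 16] | 1.17(8) |
| This work (proved) | $\le3.8$ |

*Table II. Reference values for the gap. The theoretical entries follow the compilation in Ref. [1]. The experimental entry is the ratio of $\Delta/\varepsilon_{\rm F}=0.44(3)$ and $\mu/\varepsilon_{\rm F}=0.376(4)$.*

Table II shows where the result falls short. It goes beyond earlier work in rigor, not in numerical precision, and it excludes none of the listed estimates. We have not proved that the gap is nonzero, and we do not improve the value of $T_{\rm c}/\mu$. The natural next step is a version of Eq. (8) that retains Pauli blocking, which could be inserted directly into the argument of Sec. III.

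## Appendix A: Spin-reflection positivity

We recall Lieb's argument [13]. Write a state as $\Psi=\sum_{\alpha\beta}W_{\alpha\beta}|\alpha\rangle_\uparrow|\beta\rangle_\downarrow$, where $\alpha$ and $\beta$ are sets of occupied sites. Number-conserving operators $O_\uparrow$ and $O'_\downarrow$ act as $W\mapsto OWO'^{\,T}$.

A one-body term with a real, even symbol is a real symmetric matrix in this basis. In the sector $(N,N)$, both $H$ and the operator considered in App. B thus have the form

$$
\mathcal L(W)=KW+WK-\sum_xO_xWO_x, \tag{A1}
$$

with real symmetric $K$ and $O_x$.

The map $\mathcal L$ is self-adjoint in the Hilbert–Schmidt product and satisfies $\mathcal L(W^\dagger)=\mathcal L(W)^\dagger$. Its lowest eigenvalue therefore has a Hermitian eigenmatrix $W$, with eigenvalues $s_i$. In the eigenbasis of $W$,

$$
{\rm Tr}\,W\mathcal L(W)=2\,{\rm Tr}\,KW^2-\sum_x\sum_{ij}s_is_j\,|(O_x)_{ij}|^2 . \tag{A2}
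$$

Replacing $W$ by $|W|$ preserves the norm and does not increase this expression. Hence there is a lowest eigenmatrix $W\ge0$. For $\mathcal L=H$ this defines our ground state $\Psi$.

For any real number-conserving $O$, not necessarily symmetric, it follows that

$$
\langle O_\uparrow O_\downarrow\rangle={\rm Tr}(WOWO^T)=\|W^{1/2}OW^{1/2}\|_{\rm HS}^2\ge0 . \tag{A3}
$$

In an unbalanced sector, insert the singular value decomposition of $W$ and use $2\,{\rm Re}\,z^*z'\le|z|^2+|z'|^2$ in the interaction term. The energy of $W$ is then at least the mean of the energies of $(WW^\dagger)^{1/2}$ and $(W^\dagger W)^{1/2}$. This gives $2E(N,N')\ge E(N,N)+E(N',N')$, see Proposition 2.2 of Ref. [12]. Consequently, $H-\mu\hat N$ has a balanced ground state.

## Appendix B: Proof of the pair bound

We follow the comparison argument of Ref. [12] and drop the spin index. Let $\mathcal A=\sum_kA_kc_k^\dagger c_k$. Eq. (8) states that the map (A1) with $K=\kappa\mathcal A$ and $O_x=f_x^\dagger f_x$ is nonnegative.

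Set $w_k=u_k^2/2A_k>0$. Let $X_N$ be the positive definite operator on $N$ spinless fermions which multiplies a momentum Slater determinant by the product of its $w_k$. It obeys

$$
c_kX_N=w_kX_{N-1}c_k,\qquad X_Nc_k^\dagger=w_kc_k^\dagger X_{N-1}.
$$

Define $h_x=N_s^{-1/2}\sum_kw_ku_ke^{{\rm i}kx}c_k$. Then $f_xX_N=X_{N-1}h_x$, and

$$
\{h_x,f_x^\dagger\}=\frac1{N_s}\sum_kw_ku_k^2=\kappa .
$$

Therefore

$$
f_xX_Nf_x^\dagger=X_{N-1}(\kappa-f_x^\dagger h_x)=\kappa X_{N-1}-h_x^\dagger X_{N-2}h_x\le\kappa X_{N-1}, \tag{B1}
$$

where the subtracted term is absent for $N=1$. Multiplying by $f_x^\dagger$ and $f_x$ and summing over $x$, we get

$$
\sum_xO_xX_NO_x\le\kappa\sum_ku_k^2\,c_k^\dagger X_{N-1}c_k=\kappa\sum_k\frac{u_k^2}{w_k}\,c_k^\dagger c_kX_N=2\kappa\mathcal AX_N . \tag{B2}
$$

Since $\mathcal A$ commutes with $X_N$, this says that $\mathcal L(X_N)\ge0$ as a matrix.

By App. A, the lowest eigenvalue $\lambda_0$ of $\mathcal L$ has an eigenmatrix $W_0\ge0$. Thus

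$$
\lambda_0\,{\rm Tr}(W_0X_N)={\rm Tr}\bigl(W_0\,\mathcal L(X_N)\bigr)\ge0 .
$$

Because $X_N$ is positive definite, ${\rm Tr}(W_0X_N)>0$. Hence $\lambda_0\ge0$, which proves Eq. (8).

## Appendix C: Continuum limit and chemical potential

*Momentum sums.* Let $F$ be continuous on $[0,\infty)$ and equal to $1/(\varepsilon-e')$ for large $\varepsilon$. Both $\Phi$ and the function $1/A_k$ in Eq. (19) are of this type.

At fixed $\ell$, the Riemann sum $L^{-3}\sum_kF(\varepsilon_k)$ converges to the integral over the Brillouin zone. Subtracting Eq. (2) leaves the integrand $[F(\varepsilon_k)-1/\varepsilon_k]/2$. In the Brillouin zone $4k^2/\pi^2\le\varepsilon_k\le k^2$, so this integrand is bounded by ${\rm const}/[k^2(1+k^2)]$, uniformly in $\ell$. Dominated convergence gives Eq. (15), with $F$ in place of $\Phi$.

*Chemical potential.* For $a^{-1}=0$, the product $U\ell^2$ is independent of $\ell$. The zero-temperature pressure in infinite volume therefore has the form

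$$
P=\ell^{-5}\,p(m),\qquad m=\mu\ell^2,
$$

with a convex function $p$. Since $V\ge0$, the pressure is at least that of the free gas. Thus $p(m)\ge c\,m^{5/2}$ for small $m>0$, with some $c>0$.

Where $p$ is differentiable, convexity implies that the finite-volume densities converge to $n=\partial P/\partial\mu$. At such points

$$
\lim_{L\to\infty}e=\mu-\frac Pn=\mu\Bigl(1-\frac{p(m)}{m\,p'(m)}\Bigr). \tag{C1}
$$

Suppose that $mp'/p\ge\frac52+\delta$, with $\delta>0$, at all sufficiently small points of differentiability. The function $\ln p$ is locally Lipschitz, so we may integrate and obtain $p(m)\le{\rm const}\cdot m^{5/2+\delta}$. This contradicts the lower bound.

Hence there are points of differentiability $m_i\to0$ with $\limsup_i m_ip'(m_i)/p(m_i)\le\frac52$. With $\ell_i=\sqrt{m_i/\mu}$, Eq. (C1) gives Eq. (16).

## Appendix D: Evaluation of the integral

Set $R'=1$ and $e'=x>0$. Write $b=1+x$ and $k_*=\sqrt{1+2x}$. Then

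$$
j(x)=\frac{16}{27}\int_0^{k_*}{\rm d}k\,\frac{k^2(k^2+1+b)^3}{(k^2+1)^4}-k_*+\int_{k_*}^\infty{\rm d}k\,\frac{x}{k^2-x}.
$$

With $t=1+k^2$, the first integrand is

$$
1+\frac{3b-1}{t}+\frac{3b^2-3b}{t^2}+\frac{b^3-3b^2}{t^3}-\frac{b^3}{t^4}.
$$

Since $1+k_*^2=2b$, the integrals $I_n=\int_0^{k_*}{\rm d}k\,t^{-n}$ satisfy

$$
I_1=\arctan k_*,\qquad I_{n+1}=\frac{k_*}{2n(2b)^n}+\frac{2n-1}{2n}\,I_n .
$$

Collecting terms, we find

$$
j(x)=k_*\Bigl(\frac{3b^2+19b+4}{162}-1\Bigr)+\frac{b^3+6b^2+24b-16}{27}\arctan k_*+\sqrt x\,{\rm artanh}\frac{\sqrt x}{k_*}. \tag{D1}
$$

At $x=3/14$ this becomes

$$
j\Bigl(\frac3{14}\Bigr)=-\frac{25579}{31752}\sqrt{\frac{10}7}+\frac{21751}{24696}\arctan\sqrt{\frac{10}7}+\sqrt{\frac3{14}}\,{\rm artanh}\sqrt{\frac3{20}} .
$$

The three terms are smaller than $-0.9628$, $0.7700$, and $0.1892$, respectively. Therefore $j(3/14)<-0.0036$.

## References

[1] I. Boettcher, J. M. Pawlowski, and C. Wetterich, arXiv:1312.0505.

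[2] J. Carlson and S. Reddy, Phys. Rev. Lett. **95**, 060401 (2005).

[3] S. Jensen, C. N. Gilbreth, and Y. Alhassid, arXiv:2408.16676.

[4] R. Haussmann, W. Rantner, S. Cerrito, and W. Zwerger, Phys. Rev. A **75**, 023610 (2007).

[5] L. Bartosch, P. Kopietz, and A. Ferraz, Phys. Rev. B **80**, 104514 (2009).

[6] S. Floerchinger, M. M. Scherer, and C. Wetterich, Phys. Rev. A **81**, 063619 (2010).

[7] B. M. Faigle-Cedzich, J. M. Pawlowski, and C. Wetterich, arXiv:2307.14787.

[8] P. Gubler, N. Yamamoto, T. Hatsuda, and Y. Nishida, arXiv:1501.06053.

[9] A. Schirotzek, Y. Shin, C. H. Schunck, and W. Ketterle, Phys. Rev. Lett. **101**, 140403 (2008).

[10] T. D. Cohen, Phys. Rev. Lett. **95**, 120403 (2005), arXiv:cond-mat/0501080.

[11] X. Xu, M. Schötz, J. Wang, V. Magron, I. Klep, O. Fawzi, and M.-O. Renou, arXiv:2606.03836.

[12] Y. Goto, *Stability and Thermodynamic Limit of $N+M$ Fermion Systems with Point Interactions*, arXiv:2612.22150.

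[13] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[14] D. S. Koltun, Phys. Rev. Lett. **28**, 182 (1972).

[15] S. Tan, Ann. Phys. **323**, 2952 (2008).

[16] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).
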